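\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Fair Allocation Without Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An allocation of divisible resources is bottleneck-based fair if every agent who is not satiated holds at least his entitlement of some exhausted resource. Gutman and Nisan used market equilibria to show that such allocations exist for perfectly complementary utilities, and that they can be computed in polynomial time for Leontief utilities, answering a question of Dolev et al. We give short proofs of both theorems that use no markets. For the algorithm, we write down one linear program and show, by a single perturbation, that each of its optimal solutions is fair. The output is exact and rational, whereas the market equilibrium may be irrational. For existence, we offer each agent the larger of his entitlement and what the others leave over, and take a fixed point.
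\end{abstract}

\section{Introduction}

This paper is about sharing resources, such as processors, memory and bandwidth, among agents who cannot substitute one resource for another. Each agent is entitled to a given fraction of the system. Dolev et al.\ \cite{NJC} proposed that an agent who wants more has no grounds to complain if he already holds that fraction of some fully used resource. An allocation with no justified complaints is called ``Bottleneck-Based Fair'' (BBF). Using differential equations, they proved that one exists when agents need the resources in fixed proportions. They left open whether one can be found in polynomial time.

Our starting point is the solution of Gutman and Nisan \cite{GN}, who treat entitlements as budgets in a Fisher market and prove that its equilibria are BBF. They obtain existence for all continuous, strictly monotonic, perfectly complementary utilities (their Theorem 3) from the Arrow--Debreu theorem \cite{AD}. This requires a representation of each utility by a curve of bundles, lemmas on continuity and quasi-concavity, and artificial goods that remove satiation. They obtain a polynomial-time algorithm for Leontief and satiable Leontief utilities (their Theorem 4) from the convex program of Codenotti and Varadarajan \cite{CV}.

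For Leontief utilities, the shortest earlier route we know goes straight to the convex program. One maximizes the weighted sum of the logarithms of the utilities \cite{Eis,KMT} and reads fairness off the Karush--Kuhn--Tucker conditions; the required calculation of the multipliers appears, for equal entitlements, in Bonald and Roberts \cite[Section 2.4]{BR}. This is a quick proof of existence, but the algorithmic theorem needs more. The optimum may be irrational (see Section \ref{sec:market}), so a convex solver only approximates it. Since the BBF condition asks for resources that are \emph{exactly} exhausted, an error analysis and a rounding step must be added.

Our main observation is that the logarithm is more than the problem requires. Whether an agent has his entitlement of a given resource changes at just one level of his consumption. We replace the logarithm by a piecewise-linear function that bends only at these levels. The problem becomes a linear program, and a complaint by any agent gives an explicit improving direction. The proof has no prices, multipliers, approximation or rounding, and the only outside fact it uses is that linear programs can be solved in polynomial time.

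We also give a direct proof of the general existence theorem. It consists of one elementary lemma and one application of Brouwer's theorem on a cube. Both proofs treat satiable and non-satiable agents together, and neither uses any result of \cite{NJC} or \cite{GN}.

Both arguments have precedents. The idea of using a logarithmic objective for this problem comes from the market approach just described. Discrete substitutes for the logarithm are familiar in voting and in the division of indivisible goods \cite{PAV,MSST}. In particular, our comparison of one agent's gain with the others' losses is modeled on the swap argument of Aziz et al.\ \cite{PAV} for Proportional Approval Voting. Fixed points in quantities rather than prices go back to the rationing equilibria of Dr\`eze \cite{Dreze} and B\'enassy \cite{Ben}. To our knowledge, the particular linear program and the particular map used here are new.

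Section \ref{sec:model} gives the definitions. Section \ref{sec:exist} proves existence, and Section \ref{sec:lp}, which can be read independently of it, gives the algorithm. Section \ref{sec:market} compares the result with the market solution.

\section{The Model}\label{sec:model}

\subsection{Basic Setup}

We use the model of \cite{GN}. There are $n$ agents and $m$ divisible goods, with one unit of each good. Agent $i$ has an entitlement $e_i\geqslant 0$, where $\sum_i e_i=1$, and a non-decreasing utility function $u_i:\R^m_+\to\R$. An \emph{allocation} $X$ assigns a bundle $\vec x^i\in\R^m_+$ to each agent, so that the \emph{load} $\sum_i x^i_j$ of each good $j$ is at most $1$. A good with load exactly $1$ is a \emph{bottleneck}.

Bundles are compared coordinatewise. We write $\vec x\ll\vec y$ when $x_j<y_j$ for every $j$, and $\vec x\Downarrow\vec y$ for the coordinatewise minimum. A utility $u$ is \emph{satiated} at $\vec x$ if it attains its maximum over $\R^m_+$ there. A bundle $\vec x$ is \emph{parsimonious} if $u(\vec z)<u(\vec x)$ for every other bundle $\vec z\leqslant\vec x$.

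\subsection{Perfect Complementarity}

\begin{definition}
A utility $u$ is \emph{perfectly complementary} if $u(\vec x\Downarrow\vec y)=\min(u(\vec x),u(\vec y))$ for all $\vec x,\vec y$. It is \emph{strictly monotonic} if $u(\vec x)<u(\vec y)$ whenever $\vec x\ll\vec y$ and $u$ is not satiated at $\vec x$.
\end{definition}

\noindent{\bf Example: Leontief Functions.}
A \emph{Leontief} utility has the form $u(\vec x)=\min_{j:r_j>0}x_j/r_j$ for a nonzero $\vec r\in\R^m_+$. A \emph{satiable Leontief} utility has the form $u(\vec x)=\min(1,\min_{j:r_j>0}x_j/r_j)$ for some $\vec r\in[0,1]^m$. In both cases $t\vec r$ is parsimonious for every $t\in[0,1]$, since lowering any positive coordinate takes the utility below $t$.

\subsection{No Justified Complaints}

\begin{definition}
Agent $i$ has a \emph{justified complaint} against $X$ if $u_i$ is not satiated at $\vec x^i$ and $x^i_j<e_i$ for every bottleneck $j$. An allocation is \emph{BBF} if all its bundles are parsimonious and no agent has a justified complaint.
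\end{definition}

\section{Existence of a Fair Allocation}\label{sec:exist}

\subsection{Trimming a Bundle}

An agent who is offered a bundle $\vec y$ keeps only the part $p(\vec y)$ that he can use.

\begin{lemma}\label{lem:trim}
Let $u$ be continuous, strictly monotonic and perfectly complementary. For every bundle $\vec y$, the set $\{\vec z\in\R^m_+: u(\vec z)\geqslant u(\vec y)\}$ has a least element $p(\vec y)$. Moreover:
\begin{enumerate}
\item $p(\vec y)\leqslant\vec y$, $u(p(\vec y))=u(\vec y)$, and $p(\vec y)$ is parsimonious.
\item If $u$ is not satiated at $p(\vec y)$, then $p(\vec y)_j=y_j$ for some $j$.
\item $p$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
The set is nonempty and closed, so it has an element $\vec x$ of minimum coordinate sum. For any $\vec z$ in the set, $\vec x\Downarrow\vec z$ is also in the set, and hence equals $\vec x$. Thus $\vec x$ is the least element, and (1) follows because $u$ is non-decreasing. If (2) failed, then $p(\vec y)\ll\vec y$, and strict monotonicity would give $u(p(\vec y))<u(\vec y)$.

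For (3), let $\vec y_k\to\vec y$. The sequence $p(\vec y_k)$ is bounded, so it suffices to show that each of its limit points $\vec z$ equals $p(\vec y)$. By continuity $u(\vec z)=u(\vec y)$, so $\vec z\geqslant p(\vec y)$. Now take any $\vec s\gg p(\vec y)$. Either $u(\vec s)$ is the maximum of $u$, or $u(\vec s)>u(\vec y)$ by strict monotonicity. In both cases $u(\vec s)\geqslant u(\vec y_k)$, and so $\vec s\geqslant p(\vec y_k)$, for all large $k$. Hence $\vec s\geqslant\vec z$, and letting $\vec s\to p(\vec y)$ gives $p(\vec y)\geqslant\vec z$.
\end{proof}

\subsection{The Fixed Point}

Brouwer's theorem states that every continuous map from a cube $[0,1]^d$ to itself has a fixed point.

\begin{theorem}[{\cite[Theorem 3]{GN}}]\label{thm:exist}
If all the utilities are continuous, strictly monotonic and perfectly complementary, then a BBF allocation exists.
\end{theorem}

\begin{proof}
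Given any $X\in[0,1]^{n\times m}$, offer agent $i$ the bundle $\vec y^i\in[0,1]^m$ defined by
\[
y^i_j=\max\Big(e_i,\;1-\sum_{k\ne i}x^k_j\Big),
\]
and replace $\vec x^i$ by $p_i(\vec y^i)$, where $p_i$ is the map of Lemma \ref{lem:trim} for $u_i$. Doing this for all agents at once maps the cube continuously to itself. Let $X$ be a fixed point. Its bundles are parsimonious and satisfy $\vec x^i\leqslant\vec y^i$.

Suppose that some good $j$ has load above $1$. Then every agent $i$ has $x^i_j>1-\sum_{k\ne i}x^k_j$, so $x^i_j\leqslant y^i_j$ forces $x^i_j\leqslant e_i$. The load is then at most $\sum_i e_i=1$, a contradiction. Thus $X$ is an allocation.

If agent $i$ is not satiated, then $x^i_j=y^i_j$ for some $j$, by Lemma \ref{lem:trim}(2). The first term of the maximum gives $x^i_j\geqslant e_i$, and the second shows that $j$ is a bottleneck.
\end{proof}

\section{Computing a Fair Allocation}\label{sec:lp}

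In this section each agent $i$ has a Leontief or satiable Leontief utility with vector $\vec r^i$. The input consists of these vectors and the entitlements, given as rational numbers. We assume that every $e_i$ is positive until the last paragraph of the section.

\subsection{The Program}

If $u_i$ is Leontief, we scale $\vec r^i$ so that its largest entry is $1$, which does not change the agent's preferences. Agent $i$ will receive the parsimonious bundle $t_i\vec r^i$, for some \emph{level} $t_i\in[0,1]$. The feasible levels form the polytope
\[
P=\Big\{\,t\in[0,1]^n:\ \sum_i t_i r^i_j\leqslant 1\ \text{ for all } j\,\Big\}.
\]
An agent at level $1$ has no justified complaint, since he is either satiated or holds all of some good.

The \emph{milestones} of agent $i$ are the level $1$ and the lower levels at which he reaches his entitlement of some good:
\[
M_i=\{1\}\cup\{\,e_i/r^i_j:\ r^i_j>e_i\,\}.
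\]
They cut $[0,1]$ into at most $m+1$ intervals. Let $f_i$ be the continuous function on $[0,1]$ with $f_i(0)=0$ that has
\[
\text{slope } e_i/b \text{ on the interval whose right endpoint is } b\in M_i.
\]
The slopes decrease, so $f_i$ is concave. The algorithm is to maximize $\sum_i f_i(t_i)$ over $P$.

\subsection{Every Optimum is Fair}

\begin{lemma}\label{lem:opt}
If $t$ maximizes $\sum_i f_i(t_i)$ over $P$, then the allocation $\vec x^i=t_i\vec r^i$ is BBF.
\end{lemma}

\begin{proof}
Suppose that agent $i$ has a justified complaint. Then $t_i<1$; let $b$ be his first milestone strictly above $t_i$. We claim that
\begin{equation}\label{eq:b}
b\,r^i_j\leqslant e_i\qquad\text{for every bottleneck } j.
\end{equation}
If $r^i_j\leqslant e_i$, this holds because $b\leqslant 1$. Otherwise $e_i/r^i_j$ is a milestone. The complaint says that it lies strictly above $t_i$, so it is at least $b$.

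For a small $\delta>0$, multiply all levels by $1-\delta e_i$, and then add $\delta b$ to the level of agent $i$. By \eqref{eq:b}, the new load of each bottleneck is at most $(1-\delta e_i)+\delta e_i=1$. When $\delta$ is small enough, the other loads stay below $1$, the level of $i$ stays below $b$, and all levels stay nonnegative. So the new point is in $P$.

The level of agent $i$ rises by $\delta(b-e_it_i)>\delta b(1-e_i)$, within an interval on which $f_i$ has slope $e_i/b$. Hence $f_i$ gains more than $\delta e_i(1-e_i)$.

The level of an agent $k\ne i$ falls by $\delta e_it_k$. If $t_k>0$ and $\delta$ is small enough, this happens within a single interval. Its right endpoint is at least $t_k$, so its slope is at most $e_k/t_k$. Hence $f_k$ loses at most $\delta e_ie_k$, which is also true when $t_k=0$.

The losses add up to at most $\delta e_i\sum_{k\ne i}e_k=\delta e_i(1-e_i)$, which is less than the gain. This contradicts the optimality of $t$.
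\end{proof}

\subsection{The Running Time}

By Khachiyan's theorem \cite{Kha} (see also \cite[Chapter 13]{Sch}), an exact rational optimum of a feasible, bounded linear program with rational data can be found in time polynomial in its encoding length.

\begin{theorem}[{\cite[Theorem 4]{GN}}]\label{thm:poly}
For agents with Leontief or satiable Leontief utilities, an exact BBF allocation can be computed in polynomial time, by solving one linear program.
\end{theorem}

\begin{proof}
Being concave, $f_i$ is the minimum of its affine pieces. Thus the problem in Lemma \ref{lem:opt} is the linear program
\[
\text{maximize }\sum_i v_i\quad\text{subject to}\quad t\in P,\qquad v_i\leqslant f_i(b)+\frac{e_i}{b}\,(t_i-b)\quad\text{for all } i \text{ and } b\in M_i.
\]
It is feasible and bounded, and has $2n$ variables and $O(nm)$ constraints. Each $f_i(b)$ is a sum of at most $m+1$ terms $e_i(c-a)/c$, where $[a,c]$ is one of the intervals of agent $i$. So the program can be written down, and solved, in polynomial time.

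If some entitlements are zero, first solve the program without those agents. Then raise their levels from $0$ to $1$, one agent at a time, stopping as soon as a bottleneck exists. This creates no complaint among the other agents. At the end, either all the agents with zero entitlement are at level $1$, or there is a bottleneck, of which each of them holds at least his entitlement.
\end{proof}

\section{Comparison with Competitive Equilibria}\label{sec:market}

Nothing above depends on this section. A \emph{Fisher equilibrium} with budgets $e_i>0$ consists of prices $\pi\in\R^m_+$ and an allocation $X$ in which every load is $1$ and each $\vec x^i$ maximizes $u_i$ subject to $\pi\cdot\vec x^i\leqslant e_i$. For completeness we include the intermediate statement of Gutman and Nisan, with a condensed form of their averaging argument.

\begin{proposition}[{\cite[Theorem 2]{GN}}]
Let the utilities be as in Theorem \ref{thm:exist} and nowhere satiated. If $(\pi,X)$ is a Fisher equilibrium, then the bundles $\vec y^i=p_i(\vec x^i)$ form a BBF allocation $Y$.
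\end{proposition}

\begin{proof}
If $\pi\cdot\vec y^i<e_i$, then some bundle $\vec z\gg\vec y^i$ is affordable and better than $\vec x^i$. Hence $\pi\cdot\vec y^i=\pi\cdot\vec x^i=e_i$. It follows that $X$ and $Y$ agree on the goods with positive price, so these are bottlenecks of $Y$. Summing over $i$ gives $\sum_j\pi_j=1$. Thus $e_i=\pi\cdot\vec y^i$ is a weighted average of agent $i$'s shares of bottlenecks, and one of these shares is at least $e_i$.
\end{proof}

Leontief markets are known to have irrational equilibria (see, e.g., \cite{Ye}). The following small instance shows how the two methods differ.

\medskip
\noindent{\bf Example.}
Take three Leontief agents with equal entitlements and vectors $(1,0)$, $(0,1)$ and $(1,\frac12)$. In an equilibrium both prices are positive, since otherwise one of the first two agents has no optimal bundle. The levels are therefore $(1-s,\,1-\frac s2,\,s)$ for some $s\in(0,1)$. The budgets of the first two agents determine the prices, and the budget of the third then gives
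\[
\frac{s}{1-s}+\frac{s}{2-s}=1,\qquad\text{that is,}\qquad s=1-\frac{1}{\sqrt3}.
\]
The optimal levels of our program have the same form, because each $f_i$ is strictly increasing. As a function of $s$, its objective has slopes $\frac12$, $0$ and $-\frac56$ on the three thirds of $[0,1]$. So every $s\in[\frac13,\frac23]$ is optimal, and the vertex $s=\frac13$ gives the BBF levels $(\frac23,\frac56,\frac13)$.

\section{Discussion}

An equilibrium must balance each budget exactly, while bottleneck-based fairness only compares each agent's level with finitely many thresholds. This is why a linear program is enough in the Leontief case. The allocation it returns need not be an equilibrium, so properties of equilibria such as envy-freeness do not follow from our argument. We have also not addressed the other subject of \cite{GN}, norm-based fairness, which is independent of the theorems above.

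Two computational questions are left by these proofs. Theorem \ref{thm:exist} is not constructive, and it would be interesting to know which nonlinear utilities admit an efficient algorithm. For Leontief utilities, one may ask whether the special form of the program allows a strongly polynomial algorithm.

\end{document}
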